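# A one-page proof of uniqueness for distributional solutions of the 2D vorticity equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbu, Röckner and Zhang proved that distributional solutions of the planar Navier–Stokes vorticity equation are unique in $L^4(0,T;L^{4/3}\cap L^4)$, under two additional assumptions on the difference of the solutions. We give a short, self-contained proof that needs neither assumption. The idea is to measure the vorticity by the supremum of its own potential. In this norm the nonlinear estimate is immediate. The rest uses only the heat kernel, Hölder's inequality and basic integration theory.

## 1. Introduction

Fix $\nu>0$ and $0<T<\infty$, and put $Q=(0,T)\times\mathbb R^2$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^2)$, $p'$ for the conjugate exponent, and $*$ for convolution in space. The vorticity equation is

$$
\partial_tu-\nu\Delta u+\operatorname{div}(u\,Ku)=0,\qquad Ku=k*u,\qquad k(x)=\frac{(-x_2,x_1)}{2\pi|x|^2}.
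$$

Let $\mu$ be a finite signed measure. A *distributional solution with initial datum $\mu$* is a function $u$ such that $u$ and $u\,Ku$ are locally integrable on $[0,T)\times\mathbb R^2$ and

$$
\iint_Q\big[u\,(\partial_t\varphi+\nu\Delta\varphi)+u\,Ku\cdot\nabla\varphi\big]+\int\varphi(0,\cdot)\,d\mu=0
\qquad\text{for all }\varphi\in C_c^\infty([0,T)\times\mathbb R^2). \tag{1}
$$

The local integrability is automatic in all the classes considered below.

The main theorem of Barbu, Röckner and Zhang [1, Theorem 2.4] is the following. They state it for global solutions, with the hypotheses imposed for every $T$.

**Theorem A.** *Let $u_1,u_2$ be distributional solutions such that*

- (a) $u_1,u_2\in L^4(0,T;L^{4/3}\cap L^4)$;
- (b) $u_1-u_2\in L^\infty(0,T;H^{-1})$;
- (c) $u_1(t)-u_2(t)\in L^1$ *for a.e.* $t$;
- (d) $\displaystyle\lim_{t\downarrow0}\ \operatorname*{ess\,sup}_{0<s<t}\int(u_1(s)-u_2(s))\,\phi\,dx=0$ *for all* $\phi\in C_c^\infty(\mathbb R^2)$.

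*Then $u_1=u_2$.*

### Previous proofs and results

**The original proof.** With $z=u_1-u_2$, the proof in [1] estimates the regularized energy $((\varepsilon-\Delta)^{-1}z,z)$. It uses the Hardy–Littlewood–Sobolev (HLS), Calderón–Zygmund and Ladyzhenskaya inequalities, and a resolvent identity for $K$. The limit $\varepsilon\to0$ is then identified by weak compactness in a homogeneous Sobolev space and a representation lemma for Poisson's equation with $L^1$ data. Gronwall's argument is applied three times.

**The classical route.** Fabes, Jones and Rivière [3] showed that very weak solutions of the velocity equation in the Serrin classes are mild and unique. By HLS, hypothesis (a) puts $Ku_i$ in the Serrin class $L^4(Q)$. This gives the shortest earlier route to Theorem A that I know. One passes from the vorticity equation to the velocity equation, derives the integral equation with the Oseen kernel, applies HLS again in time, and iterates over short time intervals. If the scheme is run directly on the vorticity in $L^4(0,T;L^{4/3})$, it still uses HLS in both space and time.

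**Deeper results.** Uniqueness for measure data in classes of regular solutions is due to Giga, Miyakawa and Osada [6] when the atomic part is small, and to Gallagher and Gallay [5] in general. After [1], Röckner, Zhang and Zhao [9] proved uniqueness of narrowly continuous weak solutions that lie in $L^s(\delta,T;L^r)$ for every $\delta>0$, for certain exponents with $1/r+1/s>1$. Their proof develops a theory of stochastic equations with critical drifts and then applies [5].

### What is new

For a measurable scalar or vector function $a$ on $\mathbb R^2$, define

$$
N(a)=\big\||k|*|a|\big\|_\infty=\operatorname*{ess\,sup}_{x}\int\frac{|a(y)|}{2\pi|x-y|}\,dy .
$$

For a function $u$ on $Q$, we write $N(u)$ for the function $t\mapsto N(u(t))$.

**Theorem 1.** *Let $u_1,u_2$ be distributional solutions with the same initial datum. If $N(u_1),N(u_2)\in L^q(0,T)$ for some $q>2$, then $u_1=u_2$ a.e.*

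Theorem 1 implies Theorem A **without hypotheses (b) and (c)**, and with the time exponent $4$ in (a) replaced by any $q>2$.

The main contribution is the proof. It uses no HLS, Sobolev or singular integral estimate, no energy identity, no compactness, no velocity equation and no iteration in time. It does not even use $\operatorname{div}Ku=0$. Section 2 contains the entire argument, including the passage from the distributional equation to Duhamel's formula.

The ingredients have precedents. Testing against the backward heat flow is classical [3], and is used for vortex equations by Méléard [8] and Fontbona [4]. The norm $N$ is of the type known as a Kato norm in the theory of Schrödinger operators. Measuring a density in a norm dual to a space containing the kernel is familiar for McKean–Vlasov equations; see [2]. The exponential weight in time is Bielecki's device. To my knowledge, the use of $N$ for this problem and the resulting proof of Theorem A are new.

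## 2. The proof

The functional $N$ is monotone in $|a|$ and satisfies the triangle inequality. If $N(a),N(b)<\infty$, then $|Kb|\le N(b)$ a.e., so

$$
N(a\,Kb)\le N(a)\,N(b). \tag{2}
$$

Since $|x-y|\le1+|y|$ when $|x|\le1$, we also have

$$
\int\frac{|a(y)|}{1+|y|}\,dy\le2\pi N(a). \tag{3}
$$

Let $G_t(x)=(4\pi\nu t)^{-1}e^{-|x|^2/(4\nu t)}$ be the heat kernel. By scaling, $\|\nabla G_t\|_1=c\,t^{-1/2}$, where $c$ depends only on $\nu$.

**Lemma 2.** *Let $z:Q\to\mathbb R$ and $F:Q\to\mathbb R^2$ be measurable, with $N(z),N(F)\in L^1(0,T)$ and*

$$
\iint_Q\big[z\,(\partial_t\varphi+\nu\Delta\varphi)+F\cdot\nabla\varphi\big]=0\qquad\text{for all }\varphi\in C_c^\infty([0,T)\times\mathbb R^2). \tag{4}
$$

*If $N(F)\le m\,N(z)$ a.e. for some nonnegative $m\in L^q(0,T)$ with $q>2$, then $z=0$ a.e.*

*Proof.* Put

$$
f=N(F),\qquad H(t)=\int_0^t|\nabla G_{t-s}|*|F(s)|\,ds.
$$

By Tonelli's theorem, $|k|*H(t)=\int_0^t|\nabla G_{t-s}|*(|k|*|F(s)|)\,ds$. Hence

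$$
N(H(t))\le c\int_0^t\frac{f(s)}{\sqrt{t-s}}\,ds. \tag{5}
$$

The right side is integrable on $(0,T)$, so $H$ is locally integrable by (3).

*Step 1: $|z|\le H$.* Given $\psi\in C_c^\infty(Q)$, extended by zero, let

$$
\varphi(s)=\int_0^\infty G_\tau*\psi(s+\tau)\,d\tau,\qquad 0\le s\le T.
$$

This function is smooth, vanishes for $s$ near $T$, and solves $\partial_s\varphi+\nu\Delta\varphi=-\psi$. It and its derivatives are $O(e^{-|x|})$ uniformly in $s$, because $\psi$ has compact support and only $\tau\le T$ contributes.

Choose $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ near the origin. Insert $\chi(x/R)\varphi$ in (4) and let $R\to\infty$. Dominated convergence applies by (3), and gives the first equality in

$$
\iint_Q z\,\psi=\iint_Q F\cdot\nabla\varphi
=-\iint_Q\psi(t,x)\int_0^t\big(\nabla G_{t-s}*F(s)\big)(x)\,ds\,dx\,dt .
$$

Here $\nabla G*F=\sum_j\partial_jG*F_j$. The second equality follows from the oddness of $\nabla G$ and Fubini's theorem, which applies because $\iint_Q|\psi|H<\infty$. As $\psi$ is arbitrary, $z(t)=-\int_0^t\nabla G_{t-s}*F(s)\,ds$ a.e. Thus $|z|\le H$ a.e.

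*Step 2: $f=0$.* The hypothesis, Step 1 and (5) give

$$
f(t)\le c\,m(t)\int_0^t\frac{f(s)}{\sqrt{t-s}}\,ds\qquad\text{for a.e. }t.
$$

For $\lambda>0$, let $I_\lambda=\int_0^Te^{-\lambda t}f(t)\,dt$, which is finite. By Tonelli and Hölder,

$$
I_\lambda\le c\int_0^Te^{-\lambda s}f(s)\int_s^Tm(t)\,\frac{e^{-\lambda(t-s)}}{\sqrt{t-s}}\,dt\,ds
\le c\,\|m\|_{L^q(0,T)}\,\big\|\tau^{-1/2}e^{-\lambda\tau}\big\|_{L^{q'}(0,T)}\;I_\lambda .
$$

Since $q'<2$, the last norm is finite and tends to $0$ as $\lambda\to\infty$. For large $\lambda$ we get $I_\lambda\le\frac12I_\lambda$, so $f=0$ a.e. By (5) and (3), $H=0$ a.e., and therefore $z=0$ a.e. ∎

**Proof of Theorem 1.** Put

$$
z=u_1-u_2,\qquad F=u_1Ku_1-u_2Ku_2=z\,Ku_1+u_2\,Kz,\qquad m=N(u_1)+N(u_2).
$$

Subtracting the two identities (1) gives (4). We have $N(z)\le m\in L^q(0,T)$, and by (2),

$$
N(F)\le m\,N(z)\le m^2\in L^1(0,T).
$$

Lemma 2 gives $z=0$. ∎

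**Proof of Theorem A.** The function $|k|=1/(2\pi|x|)$ belongs to $L^{4/3}$ on the unit disc and to $L^4$ outside it. By Hölder's inequality,

$$
N(a)\le C\big(\|a\|_4+\|a\|_{4/3}\big).
$$

So (a) gives $N(u_i)\in L^4(0,T)$, and Theorem 1 applies if the two solutions have the same datum.

If their data $\mu_1,\mu_2$ are not assumed equal, then (d) forces equality. Indeed, take $z,F$ as above and $\phi\in C_c^\infty(\mathbb R^2)$. Testing (1) with products $\eta(t)\phi(x)$ gives

$$
\int z(t)\phi\,dx=\int\phi\,d(\mu_1-\mu_2)+\int_0^t\!\!\int\big(\nu z\Delta\phi+F\cdot\nabla\phi\big)\,dx\,ds\qquad\text{for a.e. }t.
$$

The last integrand belongs to $L^1(Q)$ by (3). The limit in (d) therefore equals $\int\phi\,d(\mu_1-\mu_2)$, and so $\mu_1=\mu_2$. ∎

## 3. Further consequences

Nothing in this section is needed for Theorem A.

### Other kernels and the linearized equation

Let $d\ge1$, and let $\kappa:\mathbb R^d\to[0,\infty]$ be measurable with $\kappa(x)\ge c_0(1+|x|)^{-n}$ for some $c_0>0$ and $n\ge0$. Put $N_\kappa(a)=\|\kappa*|a|\|_\infty$.

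**Proposition 3.** *Lemma 2 holds on $\mathbb R^d$ with $N_\kappa$ in place of $N$. So does Theorem 1, for every measurable kernel $k:\mathbb R^d\to\mathbb R^d$ with $|k|\le\kappa$.*

*Proof.* Inequality (2) is unchanged, and (3) becomes

$$
c_0\int(2+|y|)^{-n}|a(y)|\,dy\le N_\kappa(a).
$$

This still justifies the cutoff in Step 1, because $\varphi$ and its derivatives decay exponentially. The identity $\|\nabla G_t\|_1=c\,t^{-1/2}$ holds in every dimension, with $c=c(d,\nu)$. The proofs of Lemma 2 and Theorem 1 use nothing else about the kernel or the dimension. ∎

For $\kappa\equiv1$, the norm $N_\kappa$ is the $L^1$ norm. Let $b\in L^q(0,T;L^\infty)$ with $q>2$, and apply the lemma with $F=bz$ and $m(t)=\|b(t)\|_\infty$. It shows that

$$
\partial_tv-\nu\Delta v+\operatorname{div}(bv)=0
$$

has at most one solution in $L^\infty(0,T;L^1)$ for each initial datum. In particular, for any $u$ satisfying (a), the linearized vorticity equation, with $b=Ku$, has at most one solution consisting of probability densities for each initial datum.

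### The McKean–Vlasov equation

With the Biot–Savart operator $K$, consider

$$
dX_t=(Ku(t))(X_t)\,dt+\sqrt{2\nu}\,dW_t,\qquad \operatorname{Law}(X_t)=u(t,x)\,dx\quad(t>0). \tag{6}
$$

In [1, Theorem 4.4], weak uniqueness is proved for densities in $L^4(0,T;L^4)\cap L^\infty(0,T;H^{-1})$. Theorem 1 gives a direct proof under a weaker assumption.

**Corollary 4.** *Let $2<r\le\infty$ and $r'<s\le\infty$. Two weak solutions of (6) with the same initial law, whose densities belong to $L^s(0,T;L^r)$, have the same law on $C([0,T];\mathbb R^2)$.*

For $r=4$, any $s>4/3$ is allowed.

*Proof.* Let $a\in L^r$ be a probability density. Splitting $k$ at radius $\rho$ and using Hölder's inequality gives

$$
N(a)\le C_r\big(\rho^{2/r'-1}\|a\|_r+\rho^{-1}\big).
$$

The choice $\rho=\|a\|_r^{-r'/2}$ yields $N(a)\le 2C_r\|a\|_r^{r'/2}$. Thus the two densities satisfy $N(u_i)\in L^q(0,T)$ with $q=2s/r'>2$.

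By Itô's formula they satisfy (1) with the same datum, so they coincide by Theorem 1. Call the common density $u$. Both processes solve the same stochastic equation with drift $b=Ku$, and for each of them

$$
\mathbb E\int_0^T|b(t,X_t)|^2\,dt\le\int_0^TN(u(t))^2\,dt<\infty .
$$

We now use a standard consequence of Girsanov's theorem [7, Chapter 5, Proposition 3.10]: weak solutions of $dX_t=b(t,X_t)\,dt+dW_t$ that have the same initial law and satisfy $\int_0^T|b(t,X_t)|^2dt<\infty$ a.s. have the same law. Applying it to $X/\sqrt{2\nu}$ finishes the proof. ∎

### Scope

Theorem 1 contains Theorem A, but it does not replace the scale-invariant results of [3, 5] or the results of [9]. For example, the Lamb–Oseen vortex $u(t)=G_t$ has $N(u(t))=Ct^{-1/2}$ and lies outside our class. It also lies outside the class of Theorem A, since $\|G_t\|_4=Ct^{-3/4}$.
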